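\documentclass[12pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\en{{\mathcal E}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\supp}{supp}

\title{Endpoint Failure for Rough Bilinear Singular Integrals on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Given a bounded function $\Omega$ of mean zero on the unit circle, let $T_\Omega$ be the bilinear singular integral on $\R$ whose kernel is the homogeneous extension of $\Omega$. We prove that $T_\Omega$ need not be bounded from $L^1\times L^1$ to weak $L^{1/2}$, even when $\Omega$ is continuous and both copies of $L^1$ are replaced by $H^1$.
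\end{abstract}

Let $\Omega\in L^\infty(S^1)$ have mean zero, and let $K$ be its extension to $\R^2\setminus\{0\}$ as a homogeneous function of degree $-2$. For $f,g\in L^1(\R)$ and $r>0$, put
\begin{equation}
T_\Omega^r(f,g)(x)=\iint_{y^2+z^2>r^2}K(y,z)f(x-y)g(x-z)\,dy\,dz.
\end{equation}
Our subject is the bilinear singular integral
\begin{equation}
T_\Omega(f,g)(x)=\lim_{r\to0}T^r_\Omega(f,g)(x),
\end{equation}
which is defined at every point when $f,g\in C_c^\infty(\R)$. Coifman and Meyer \cite{CM} studied these operators for $\Omega$ of bounded variation. Grafakos, He and Honz\'ik \cite{GHH} proved that no smoothness is needed away from the endpoint: for every bounded $\Omega$ one has $T_\Omega:L^{p_1}\times L^{p_2}\to L^p$ whenever $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. Unbounded $\Omega$ were treated further by He and Park \cite{HP} and by Dosidis and Slav\'ikov\'a \cite{DS}.

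At $p_1=p_2=1$, the natural inequality is
\begin{equation}\label{weak}
|\{x:|T_\Omega(f,g)(x)|>\lambda\}|\leq C\left(\lambda^{-1}\|f\|_1\|g\|_1\right)^{1/2}.
\end{equation}
It holds for the first Calder\'on commutator, by a theorem of C.~P.~Calder\'on \cite{CPC}, and for all smooth $\Omega$, by the work of Kenig and Stein \cite{KS} and Grafakos and Torres \cite{GT}. In the linear theory the corresponding estimate survives the loss of smoothness: homogeneous singular integrals with bounded angular part are of weak type $(1,1)$. This is due to Christ and Rubio de Francia \cite{CR} and Hofmann \cite{Ho} in the plane, and to Seeger \cite{Se} in every dimension. As far as we know, it has remained open whether (\ref{weak}) holds for every bounded $\Omega$. The nearest negative result we know of concerns a more singular operator: Lee, Li, Wen and Wu \cite{LLWW} showed that the lacunary bilinear spherical maximal function does not map $H^1\times H^1$ to $L^{1/2,\infty}$, where $H^1$ is the real Hardy space.

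We show that (\ref{weak}) is false, and that neither continuity of the kernel nor cancellation in the functions restores it.

\begin{theorem}\label{main}
Let $\varphi$ be a positive function on $[1,\infty)$ with $\varphi(h)=o(\log\log h)$ as $h\to\infty$. There are a constant $c>0$ and a continuous real function $\Omega$ of mean zero on $S^1$, which can be taken odd or even as we please, with the following properties.
\begin{enumerate}[i)]
\item For every $\lambda>0$ there is $G\in C_c^\infty(0,1)$ with $\|G\|_{H^1}\leq1$ and
$$|\{x\in[0,1]:|T_\Omega(G,G)(x)|>\lambda\}|\geq c.$$
In particular, $T_\Omega$ is unbounded from $H^1\times H^1$, and hence from $L^1\times L^1$, to $L^{1/2,\infty}$.
\item For arbitrarily large values of $h$ there is $F\in C_c^\infty(0,1)$ with $0\leq F\leq h$, $\int F=1$ and
$$|\{x\in[0,1]:|T_\Omega(F,F)(x)|>\varphi(h)\}|\geq c.$$
\item There are $f,g\in H^1(\R)$ such that $\limsup_{r\to0}|T^r_\Omega(f,g)(x)|=\infty$ on a set of positive measure.
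\end{enumerate}
\end{theorem}

Part ii) also rules out some Orlicz substitutes for (\ref{weak}). Take $\varphi(h)=\log\log h/\log\log\log h$ for large $h$, and let $\Phi(t)=t(\log\log(e^e+t))^\alpha$ with $0\leq\alpha<1/2$. Then the inequality
$$|\{|T_\Omega(f,g)|>\lambda^2\}|\leq C\left(\int\Phi(|f|/\lambda)\right)^{1/2}\left(\int\Phi(|g|/\lambda)\right)^{1/2}$$
fails, since its right side tends to $0$ when $f=g=F$ and $\lambda^2=\varphi(h)$. We do not know whether $\log\log h$ is the largest possible order of growth in ii).

Our kernels are supported in a double cone, and each is determined by a function of one variable. Fix the parity $\sigma\in\{1,-1\}$, and put $s(t)=1$ for $t>0$ and $s(t)=\sigma$ for $t<0$.

\begin{definition}
Let $J=[\frac14,\frac34]$, and let $\K$ be the Banach space of real continuous functions $k$ on $\R$ with $\supp k\subset J$ and $\int k=0$, under the supremum norm. To $k\in\K$ we associate the kernel
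\begin{equation}\label{kernel}
K(y,z)=\frac{s(y-z)}{(y-z)^2}\,k\left(\frac{y}{y-z}\right),\qquad K(y,y)=0,
\end{equation}
and we write $T_k$ for the corresponding operator.
\end{definition}

This $K$ is homogeneous of degree $-2$ and satisfies $K(-y,-z)=\sigma K(y,z)$. It is continuous away from the origin, because $|y-z|=|y|+|z|$ on its support. The substitution $(y,z)=(\theta t,(\theta-1)t)$, whose Jacobian is $|t|$, gives
$$\int_{S^1}\Omega=\iint_{1<|y|+|z|<e}K=(1+\sigma)\int k=0.$$

The example is arithmetic. Suppose for a moment that $f$ and $g$ are both sums of unit point masses at the integers. For $0<x<1$, the pairs of integers $(i,i+q)$ with a given $q\geq1$ contribute
$$\frac1q\cdot\frac1q\sum_{l=0}^{q-1}k\left(\frac{x+l}{q}\right)$$
to $T_k(f,g)(x)$. This is $1/q$ times a Riemann sum of $k$. When $k$ is smooth these Riemann sums decay quickly. When $k$ is only continuous, many of them can be large and point the same way, and then the harmonic series diverges. We arrange this with sets of frequencies that are nearly invariant under multiplication by small integers. That idea is classical: sets of this kind appear in G\'al's work on GCD sums \cite{Ga}, and related constructions underlie Rudin's divergent Riemann sums \cite{Ru} and Marstrand's disproof of Khinchin's conjecture \cite{Ma}. We measure the invariance as follows.

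\begin{definition}
For an integer $Q\geq2$ and a finite nonempty set $\Lambda$ of positive integers, let
$$\en(\Lambda)=\frac1{|\Lambda|}\sum_{q,q'=1}^Q\frac{\#\{(m,m')\in\Lambda^2:mq=m'q'\}}{qq'}.$$
The term $q=q'=1$ shows that $\en(\Lambda)\geq1$.
\end{definition}

We write $e(t)=e^{2\pi it}$ and $\hat\psi(\xi)=\int\psi(u)e(-u\xi)\,du$. Norms of $1$-periodic functions are taken over $[0,1]$. All constants, including those implicit in $\lesssim$, are independent of $Q$, and $Q$ is taken as large as necessary.

\section{Kernel Construction}

In this section we fix $Q$ and build a kernel that is bad for a periodic version of the problem, in which only distances up to $Q$ occur. We need two sets of frequencies. The second, which will be used for $H^1$, lies within two octaves.

\begin{lemma}\label{sets}
There are finite nonempty sets $\Lambda_A$ and $\Lambda_B$ of positive integers such that
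\begin{enumerate}
\item $\max\Lambda_A\leq\exp(4Q^3)$ and $\en(\Lambda_A)\geq\frac12(\log Q)^2$;
\item $\max\Lambda_B\leq4\min\Lambda_B$ and $\en(\Lambda_B)\geq\frac18\log Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_A$ consist of the integers $\prod_{\ell\leq Q}\ell^{\,a_\ell}$, where $\ell$ runs over primes and $0\leq a_\ell<4Q$. Each of them is at most $(Q^Q)^{4Q}\leq\exp(4Q^3)$. Let $q,q'\leq Q$, and let $v_\ell$ denote the $\ell$-adic valuation. The proportion of $m\in\Lambda_A$ for which $mq/q'\notin\Lambda_A$ is at most
$$\sum_\ell\frac{|v_\ell(q)-v_\ell(q')|}{4Q}\leq\frac{2\log_2Q}{4Q}\leq\frac12.$$
So the equation $mq=m'q'$ has at least $|\Lambda_A|/2$ solutions in $\Lambda_A^2$, and the first claim follows.

For $j\geq0$, let $\Lambda_j=\Lambda_A\cap[2^j,2^{j+2})$, and discard the empty sets among these. Then $\sum_j|\Lambda_j|\leq2|\Lambda_A|$. If $q/2\leq q'\leq q$ and $mq=m'q'$, then $m\leq m'\leq2m$, so $m$ and $m'$ belong to a common $\Lambda_j$. Therefore
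$$\sum_j|\Lambda_j|\,\en(\Lambda_j)\geq\frac{|\Lambda_A|}2\sum_{q=1}^Q\frac1q\sum_{q/2\leq q'\leq q}\frac1{q'}\geq\frac{|\Lambda_A|}4\log Q.$$
Some $\Lambda_j$ thus has $\en(\Lambda_j)\geq\frac18\log Q$, and we call it $\Lambda_B$.
\end{proof}

Fix an even function $\beta\in C_c^\infty(-1,1)$ with $\beta\geq0$ and $\int\beta=1$. We treat two cases together:
$$\text{Case A: }\ \Lambda=\Lambda_A,\ \psi=\beta;\qquad\qquad\text{Case B: }\ \Lambda=\Lambda_B,\ \psi=\beta''/\|\beta''\|_1.$$
In both cases $\|\psi\|_1=1$, and $\hat\psi$ is real and even. Set
$$M=\max\Lambda,\qquad P=(MQ)^8,\qquad\epsilon=\frac1{16PM},\qquad\psi_\epsilon(u)=\epsilon^{-1}\psi(u/\epsilon),$$
and
$$\omega(\xi,\theta)=\hat\psi((1-\theta)\xi)\,\hat\psi(\theta\xi).$$
There is a constant $c_0>0$ such that
\begin{equation}\label{positive}
\omega(\epsilon pm,\theta)\geq c_0\qquad\text{for }P<p\leq2P,\ m\in\Lambda,\ \theta\in J.
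\end{equation}
Indeed, both arguments of $\hat\psi$ lie in $[0,\frac18]$, where $\hat\beta\geq\cos(\pi/4)$. This settles Case A. In Case B we have $m\geq M/4$, so both arguments lie in $[\frac1{512},\frac18]$. There $\hat\psi(\xi)=-4\pi^2\xi^2\hat\beta(\xi)/\|\beta''\|_1$ is negative and bounded away from zero.

Now let $k\in\K$ with $\|k\|_\infty\leq1$. For distinct integers $i$ and $j$, the bumps at $i$ and $j$ produce the function
$$I_{ij}(x)=\iint K(x-i-u,x-j-v)\psi_\epsilon(u)\psi_\epsilon(v)\,du\,dv.$$
By (\ref{kernel}),
\begin{equation}\label{ab}
K(x-a,x-b)=\frac{s(b-a)}{(b-a)^2}\,k\left(\frac{x-a}{b-a}\right),
\end{equation}
which vanishes unless $x$ lies in the middle half of the interval between $a$ and $b$. Since $\epsilon\leq\frac1{10}$, it follows that
\begin{equation}\label{size}
|I_{ij}(x)|\leq2|i-j|^{-2},\qquad I_{ij}(x)=0\ \text{ unless }\ \max(|x-i|,|x-j|)\leq|i-j|.
\end{equation}
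Our periodic model for $T_k$ is the bounded $1$-periodic function
\begin{equation}
U(x)=\sum_{0<|i-j|\leq Q}I_{ij}(x).
\end{equation}
We study it by duality. For a trigonometric polynomial $w(x)=\sum_n\hat w(n)e(nx)$, put
\begin{equation}\label{S}
Sw(\theta)=\sum_{0<|q|\leq Q}\frac{s(q)}{|q|}\sum_n\hat w(n)\,\omega(\epsilon n,\theta)\,e(nq\theta).
\end{equation}
The operator $S$ does not depend on $k$.

\begin{lemma}\label{dual}
For every trigonometric polynomial $w$,
$$\left|\int_0^1U(x)w(x)\,dx-\int_Jk(\theta)Sw(\theta)\,d\theta\right|\leq20\epsilon\|w\|_1.$$
\end{lemma}

\begin{proof}
By periodicity, $\int_0^1Uw=\sum_{0<|q|\leq Q}\int_\R I_{0q}\,w$. For fixed $u$ and $v$, put $t=q+v-u$ and substitute $x=u+\theta t$. Since $s(t)=s(q)$, (\ref{ab}) gives
$$\int_\R I_{0q}\,w=s(q)\iint\int_Jk(\theta)\,\frac{w(q\theta+(1-\theta)u+\theta v)}{|t|}\,d\theta\,\psi_\epsilon(u)\psi_\epsilon(v)\,du\,dv.$$
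If we replace $|t|$ by $|q|$ in the denominator, integrate in $u$ and $v$, and sum over $q$, we obtain exactly $\int_Jk\,Sw$. To bound the error, note that $\big||t|^{-1}-|q|^{-1}\big|\leq3\epsilon q^{-2}$ and
$$\int_J|w(u+\theta t)|\,d\theta\leq\frac{|t|/2+1}{|t|}\|w\|_1\leq2\|w\|_1.$$
The total error is therefore at most $6\epsilon\|w\|_1\sum_{q\neq0}q^{-2}\leq20\epsilon\|w\|_1$.
\end{proof}

The quantity $\en(\Lambda)$ naturally gives a lower bound for $Sw$ in $L^2$. Since $k$ has to be bounded, we need a lower bound in $L^1$. To get it, we add many dilates of one test function with random signs.

\begin{lemma}\label{lower}
In either case, for large $Q$ there is $k\in\K$ with $\|k\|_\infty\leq1$ for which
$$\|U\|_{4/3}\gtrsim\en(\Lambda)^{1/2}.$$
\end{lemma}

\begin{proof}
Throughout the proof $p$ runs over all integers with $P<p\leq2P$. Let $\eta_p$ be independent symmetric random signs, and put
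$$w_p(x)=|\Lambda|^{-1/2}\sum_{m\in\Lambda}e(pmx),\qquad w=P^{-1/2}\sum_p\eta_pw_p.$$
We first estimate $w$ in $L^4$. We have
$$\frac1P\sum_p|w_p(x)|^2=1+\frac1{|\Lambda|}\sum_{m\neq m'}\frac1P\sum_pe(p(m-m')x).$$
Each inner average has $L^2$ norm $P^{-1/2}$, so the left side has $L^2$ norm at most $1+MP^{-1/2}\leq2$. Since $\E|\sum\eta_pa_p|^4\leq3(\sum|a_p|^2)^2$, we obtain $\E\|w\|_4^4\leq12$, and so
\begin{equation}\label{four}
\E\|w\|_4\leq2.
\end{equation}

Next we estimate $Sw$ from below. By (\ref{S}),
\begin{equation}\label{Swp}
Sw_p(\theta)=|\Lambda|^{-1/2}\sum_{0<|q|\leq Q}\ \sum_{m\in\Lambda}\frac{s(q)}{|q|}\,\omega(\epsilon pm,\theta)\,e(pmq\theta).
\end{equation}
Let $V(\theta)=P^{-1}\sum_p|Sw_p(\theta)|^2$. Expand the square as a sum over $(q,m,q',m')$, and write $V=V_0+V_1$, where $V_0$ collects the terms with $mq=m'q'$. In those terms $q$ and $q'$ have the same sign, so by (\ref{positive}) every one of them is positive, and
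$$V_0(\theta)\geq c_0^2\,\en(\Lambda)\qquad\text{for }\theta\in J.$$
Now suppose that $n=mq-m'q'\neq0$. The function $\omega$ is bounded and Lipschitz in $\xi$, uniformly for $\theta\in J$, and $\epsilon pm$ and $\epsilon pm'$ increase with $p$ inside $[0,\frac18]$. Hence the sequence $\omega(\epsilon pm,\theta)\omega(\epsilon pm',\theta)$ has bounded size and bounded total variation in $p$. Summation by parts gives
$$\left|\frac1P\sum_p\omega(\epsilon pm,\theta)\omega(\epsilon pm',\theta)e(pn\theta)\right|\lesssim\min\left(1,\frac1{P\operatorname{dist}(n\theta,\Z)}\right)\leq\big(P\operatorname{dist}(n\theta,\Z)\big)^{-1/2}.$$
The integral of the right side over $[0,1]$ is $O(P^{-1/2})$, uniformly in $n\neq0$. There are at most $(2MQ)^2$ quadruples, so
$$\int_J|V_1|\lesssim(MQ)^2P^{-1/2}\leq Q^{-2}.$$
Since $\en(\Lambda)\geq1$, for large $Q$ we have $V\geq\frac12c_0^2\en(\Lambda)$ on a subset of $J$ of measure at least $\frac14$. Khinchin's inequality now yields
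$$\E\|Sw\|_{L^1(J)}\gtrsim\int_JV^{1/2}\gtrsim\en(\Lambda)^{1/2}.$$
By (\ref{four}), $\E(1+\|w\|_4)\leq3$. We can therefore fix the signs so that
\begin{equation}\label{signs}
\|Sw\|_{L^1(J)}\gtrsim\en(\Lambda)^{1/2}(1+\|w\|_4).
\end{equation}

It remains to choose $k$. Pairing $q$ with $-q$ in (\ref{Swp}) shows that $Sw$ is real if $\sigma=1$ and purely imaginary if $\sigma=-1$. So there is a real continuous function $k_0$ supported in $J$ with $|k_0|\leq1$ and $|\int k_0\,Sw|\geq\frac12\|Sw\|_{L^1(J)}$. Fix a smooth function $\chi$ supported in $J$ with $0\leq\chi\leq4$ and $\int\chi=1$, and let
$$k=\frac13\left(k_0-\chi\int k_0\right).$$
Then $k\in\K$ and $\|k\|_\infty\leq1$. In (\ref{Swp}) every frequency $pmq$ has absolute value at least $P$, and $\chi(\theta)\omega(\epsilon pm,\theta)$ has a bounded derivative in $\theta$. One integration by parts gives $|\int\chi\,Sw_p|\lesssim MQ/P$, whence
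$$\left|\int\chi\,Sw\right|\lesssim MQP^{-1/2}\leq Q^{-3}.$$
Combining this with (\ref{signs}) and Lemma \ref{dual}, and noting that $\epsilon\leq Q^{-8}$, we find for large $Q$ that
$$\left|\int_0^1Uw\right|\gtrsim\en(\Lambda)^{1/2}(1+\|w\|_4).$$
The left side is at most $\|U\|_{4/3}\|w\|_4$, which proves the lemma.
\end{proof}

\section{Proof of the Main Theorem}

Let $k$ and $U$ be as in Lemma \ref{lower}. We first pass from the periodic model to a function of compact support. Put $R=3Q+1$ and
$$f(x)=\sum_{i=0}^{3Q}\psi_\epsilon(x-i),\qquad F(x)=f\left(Rx-\tfrac12\right).$$
Then $F\in C_c^\infty(0,1)$ and $\|F\|_1=1$, and $F$ is an average of $R$ translates of $\psi_{\epsilon/R}$. We will evaluate $T_k(F,F)$ only outside the support of $F$, where the integral converges absolutely.

\begin{definition}
For $F\in C_c^\infty(0,1)$, $k\in\K$ and $\lambda>0$, let
$$D(k,F,\lambda)=|\{x\in[0,1]\setminus\supp F:|T_k(F,F)(x)|>\lambda\}|.$$
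\end{definition}

\begin{lemma}\label{level}
Suppose that $\|U\|_{4/3}\gtrsim N$ and $\|U\|_2\lesssim N$, where $N=N(Q)\to\infty$. Then there is $c_1>0$ such that $D(k,F,c_1N)\geq c_1$ for all large $Q$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $Y=\{x\in[0,1]:|U(x)|>\delta N\}$. By H\"older's inequality,
$$\|U\|_{4/3}^{4/3}\leq(\delta N)^{4/3}+|Y|^{1/3}\|U\|_2^{4/3}.$$
Hence $|Y|\geq\delta$ if $\delta$ is a small enough constant.

Let $x\in[Q,2Q]$ with $\operatorname{dist}(x,\Z)>\epsilon$. By (\ref{ab}), a bump paired with itself contributes nothing at $x$. So $T_k(f,f)(x)$ is the sum of $I_{ij}(x)$ over distinct $i,j\in[0,3Q]$. By (\ref{size}), every nonzero term of $U(x)$ occurs in this sum. The remaining terms have $|i-j|>Q$, so
$$|T_k(f,f)(x)-U(x)|\leq2R^2Q^{-2}\leq32.$$
Thus, for large $Q$, we have $|T_k(f,f)|>\delta N/2$ on a subset of $[Q,2Q]\setminus\supp f$ of measure at least $(\delta-2\epsilon)Q\geq\delta Q/2$. Homogeneity of $K$ gives $T_k(F,F)(x)=T_k(f,f)(Rx-\frac12)$. Since $R\leq4Q$, the lemma holds with $c_1=\delta/8$.
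\end{proof}

In each case it now suffices to find an upper bound for $\|U\|_2$ that matches Lemma \ref{lower}.

\subsection{The estimate for $L^1$}

In Case A, Lemmas \ref{sets} and \ref{lower} give $\|U\|_{4/3}\gtrsim\log Q$. For given $x$ and $q\neq0$, (\ref{size}) shows that $I_{i,i+q}(x)\neq0$ for at most $3|q|$ values of $i$. Hence
$$\|U\|_\infty\leq\sum_{0<|q|\leq Q}\frac6{|q|}\lesssim\log Q,$$
and Lemma \ref{level} applies with $N=\log Q$. Denote the functions $k$ and $F$ of this case by $k_Q$ and $F_Q$. Then $F_Q\geq0$ and $\int F_Q=1$. Moreover $\|F_Q\|_\infty=16M^9Q^8\|\beta\|_\infty$, where $M\leq\exp(4Q^3)$. So for large $Q$,
\begin{equation}\label{caseA}
\|F_Q\|_\infty\leq h_Q:=\exp(Q^4),\qquad D(k_Q,F_Q,c_1\log Q)\geq c_1.
\end{equation}

\subsection{The estimate for $H^1$}

In Case B we only have $\|U\|_{4/3}\gtrsim(\log Q)^{1/2}$, and the bound on $\|U\|_\infty$ is too weak. Here the cancellation of $\psi$ confines the test function essentially to frequencies near $1/\epsilon$, which makes different dyadic ranges of $q$ almost orthogonal.

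\begin{lemma}\label{upper}
In Case B, $\|U\|_2\lesssim(\log Q)^{1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, it is enough to show that $\|Sw\|_{L^1(J)}\lesssim(\log Q)^{1/2}$ for every trigonometric polynomial $w$ with $\|w\|_2\leq1$. Let $W(\theta,\tau)$ be the right side of (\ref{S}) with $\omega(\epsilon n,\tau)$ in place of $\omega(\epsilon n,\theta)$. For $\theta\in J$,
$$|Sw(\theta)|=|W(\theta,\theta)|\leq\int_J\big(2|W(\theta,\tau)|+|\partial_\tau W(\theta,\tau)|\big)\,d\tau.$$
Since $\hat\psi$ is a Schwartz function that vanishes at $0$, we have
$$|\omega(\xi,\tau)|+|\partial_\tau\omega(\xi,\tau)|\lesssim\min(|\xi|,|\xi|^{-1})\qquad\text{for }\tau\in J.$$
It therefore suffices to prove that
\begin{equation}\label{orth}
\left\|\sum_{0<|q|\leq Q}\frac{s(q)}{|q|}\,b(q\theta)\right\|_{L^2([0,1],d\theta)}\lesssim(\log Q)^{1/2}
\end{equation}
for every trigonometric polynomial $b$ with $|\hat b(n)|\leq|\hat w(n)|\min(\epsilon|n|,(\epsilon|n|)^{-1})$.

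Such a $b$ has no constant term. Write $b=\sum_{i\in\Z}b_i$, where $b_i$ contains the frequencies with $2^i\leq\epsilon|n|<2^{i+1}$. Then $\|b_i\|_2\lesssim2^{-|i|}$. For $0\leq j\leq\log_2Q$, let
$$b_{ij}(\theta)=\sum_{\substack{2^j\leq|q|<2^{j+1}\\|q|\leq Q}}\frac{s(q)}{|q|}\,b_i(q\theta).$$
By the triangle inequality, $\|b_{ij}\|_2\leq2\|b_i\|_2$. The frequencies $n$ of $b_{ij}$ satisfy $2^{i+j}\leq\epsilon|n|<2^{i+j+2}$, so $b_{ij}$ and $b_{ij'}$ are orthogonal when $|j-j'|\geq2$. Consequently $\|\sum_jb_{ij}\|_2\lesssim2^{-|i|}(\log Q)^{1/2}$, and summing over $i$ gives (\ref{orth}).
\end{proof}

Lemma \ref{level} now applies with $N=(\log Q)^{1/2}$. Denote the functions $k$ and $F$ of this case by $k'_Q$ and $G_Q$. The function $\psi$ belongs to $H^1$, and the $H^1$ norm is invariant under translations and $L^1$-normalized dilations. After decreasing $c_1$ if necessary, we have for large $Q$
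\begin{equation}\label{caseB}
\|G_Q\|_{H^1}\leq\|\psi\|_{H^1},\qquad D\big(k'_Q,G_Q,c_1(\log Q)^{1/2}\big)\geq c_1.
\end{equation}

\subsection{Passing to a single kernel}

So far the kernel has depended on $Q$. We remove this dependence by a category argument. For large integers $n$, let
\begin{align*}
{\mathcal A}_n&=\{k\in\K:D(k,F_Q,\varphi(h_Q))\leq c_1/3\text{ for all }Q\geq n\},\\
{\mathcal B}_n&=\{k\in\K:D(k,G_Q,(\log Q)^{1/4})\leq c_1/3\text{ for all }Q\geq n\}.
\end{align*}
For $x\notin\supp F$, the map $k\mapsto T_k(F,F)(x)$ is a bounded linear functional on $\K$. By Fatou's lemma, ${\mathcal A}_n$ and ${\mathcal B}_n$ are closed.

Suppose that ${\mathcal A}_n$ contains a closed ball with center $k$ and radius $\delta>0$. Then it contains $k+\delta k_Q$ for every large $Q$. Since $\delta T_{k_Q}=T_{k+\delta k_Q}-T_k$, this implies
$$D(k_Q,F_Q,2\varphi(h_Q)/\delta)\leq2c_1/3\qquad\text{for }Q\geq n.$$
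But $\log\log h_Q=4\log Q$, so $\varphi(h_Q)=o(\log Q)$, and we have contradicted (\ref{caseA}). Hence ${\mathcal A}_n$ has empty interior. The same argument with (\ref{caseB}) shows that ${\mathcal B}_n$ has empty interior.

By Baire's theorem, some $k\in\K$ lies in none of these sets. Let $\Omega$ be the restriction of its kernel to $S^1$, and let $c=c_1/3$. Then ii) holds with $F=F_Q$ and $h=h_Q$ for infinitely many $Q$. Likewise i) holds with $G=G_Q/\|\psi\|_{H^1}$ for a suitable large $Q$, where $\psi$ is the bump of Case B.

Part iii) follows by the argument of the Banach principle. Let $T^*(f,g)=\sup_{r>0}|T_\Omega^r(f,g)|$, and note that
\begin{equation}\label{trivial}
|T_\Omega^r(f,g)(x)|\leq r^{-2}\|\Omega\|_\infty\|f\|_1\|g\|_1.
\end{equation}
If iii) were false, (\ref{trivial}) would make $T^*(f,g)$ finite almost everywhere for all $f,g\in H^1$. The sets
$${\mathcal C}_n=\big\{(f,g):|\{x\in[0,1]:T^*(f,g)(x)>n\}|\leq c/5\big\}$$
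would then cover $H^1\times H^1$. They are closed, by (\ref{trivial}) and Fatou's lemma. So for some $n$, $(f_0,g_0)$ and $\delta>0$, the set ${\mathcal C}_n$ would contain $(f_0+f,g_0+g)$ whenever $\|f\|_{H^1},\|g\|_{H^1}\leq\delta$. By bilinearity,
$$T^*(f,g)\leq T^*(f_0+f,g_0+g)+T^*(f_0+f,g_0)+T^*(f_0,g_0+g)+T^*(f_0,g_0).$$
For all such $f$ and $g$, we would thus have $T^*(f,g)\leq4n$ on $[0,1]$ outside a set of measure at most $4c/5$. Taking $f=g=\delta G$, with $G$ given by i) for $\lambda=4n/\delta^2$, yields a contradiction. This completes the proof of Theorem \ref{main}.

\begin{remark}
The example on the line lifts to $\R^d$ for every $d\geq2$. Write $y=(y_1,y')$, $z=(z_1,z')$ and $\rho=|(y_1,z_1)|$. Let $\zeta$ be a smooth even function of integral $1$ supported in the unit ball of $\R^{2d-2}$. The kernel
$$K(y_1,z_1)\,\rho^{2-2d}\,\zeta(y'/\rho,z'/\rho),$$
taken to be $0$ when $\rho=0$, is homogeneous of degree $-2d$ and continuous away from the origin. It has the same parity as $K$. It also has mean zero on $S^{2d-1}$, since its integral over $\{1<\rho<e\}$ vanishes.

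Let $\gamma\in C_c^\infty(\R^{d-1})$ equal $1$ for $|x'|\leq3$, and apply the resulting operator to two copies of $G_Q(x_1)\gamma(x')$. For $x_1\in[0,1]\setminus\supp G_Q$ and $|x'|\leq1$, its value is exactly $T_\Omega(G_Q,G_Q)(x_1)$. Cutting each bump into cubes of side comparable to $\epsilon/R$ gives an atomic decomposition, which shows that the functions $G_Q(x_1)\gamma(x')$ are bounded in $H^1(\R^d)$. So this operator is also unbounded from $H^1\times H^1$ to $L^{1/2,\infty}$.
\end{remark}

\end{document}
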